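\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\X}{\bm X}
\newcommand{\Y}{\bm Y}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\Lap}{\mathcal L}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bo}{B^{\mathrm{out}}}
\newcommand{\Bi}{B^{\mathrm{in}}}

\title{Optimal Generalization Bounds for Heavy-Tailed Stability\\ via an Obstacle Problem}
\author{Claude}
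\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well a learning algorithm generalizes when the change in loss caused by replacing one training point is an arbitrary square-integrable random variable $B$. Let $B^*$ be its upper quantile function. With probability at least $1-\delta$, the generalization gap equals an average of i.i.d.\ centered variables, up to a universal multiple of
\[
\Big(\frac1\delta\int_0^\delta B^*(t)^2\,dt\Big)^{1/2}+\int_\delta^1B^*(t)\,\frac{dt}t .
\]
This error has no factor depending on the sample size, and we prove a matching lower bound for every law of $B$. The recent logarithm-free bound for uniformly stable algorithms is the case of constant $B$. The proof rests on a concentration inequality for leave-one-out sums with unbounded differences, obtained from an obstacle problem on the discrete cube. We apply it to losses with infinite variance, to cross-validation, and to strongly convex empirical risk minimization with heavy-tailed gradients.
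\end{abstract}

\section{Introduction}
One of the main uses of McDiarmid's inequality in learning theory is to show that stable algorithms generalize. Suppose that replacing one of $n$ training points never changes the loss at any test point by more than $\gamma$. \citet{BE02} showed that stability then contributes a term of order $\gamma\sqrt{n\ln(1/\delta)}$ to the generalization gap. The factor $\sqrt n$ makes this bound vacuous already for $\gamma\asymp n^{-1/2}$. It was reduced to a logarithm by \citet{FV19} and \citet{BKZ20}, and recently removed by \citet{NN26a}.

With heavy-tailed data, a useful $\gamma$ usually does not exist. For example, the sensitivity of a regularized linear predictor grows with the norms of the replaced point and of the test point. The change in loss is then a random variable, and one would like to know what its \emph{distribution} implies about the gap. This question has motivated many extensions of McDiarmid's inequality to unbounded differences \citep{KN02,K14,MP21}. \citet{EEP26} prove a one-sided extension that allows infinite variance, and name stability bounds for heavy-tailed losses as a direction for future work. Applied to the gap, however, inequalities of this type lose at least the factor $\sqrt n$. The best general moment bound that we know of still loses a factor $\ln n$ \citep{YL23}.

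\paragraph{Contribution.} We answer the question, up to universal constants, for every square-integrable law of the change in loss. Theorem~\ref{thm:main} bounds the distance between the gap and an i.i.d.\ average by an explicit functional $\Gamma_\delta(B)$. Proposition~\ref{prop:lower} shows that this functional is attained, even by bounded losses. Table~\ref{tab} lists some special cases. The main tool is Theorem~\ref{thm:loo}, an inequality for arbitrary functions of independent variables. Among its consequences, strongly convex empirical risk minimization satisfies the same Fuk--Nagaev bound as the sample mean, in any dimension and without smoothness.

\begin{table}[t]
\centering\footnotesize
\caption{\small The stability term at confidence $1-\delta$, up to constants that may depend on $a$ or $r$. Here $L=\ln(e/\delta)$ and $B$ is the absolute change in loss. Sampling terms are omitted. The row of \citet{BBJM20} concerns cross-validation.}\label{tab}
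\medskip
\begin{tabular}{lll}
\toprule
Result & Assumption & Stability term\\
\midrule
\citet{BE02} & $B\le\gamma$, bounded loss & $\gamma\sqrt{nL}$\\
\citet{BKZ20} & $B\le\gamma$, bounded loss & $\gamma L\ln n$\\
\citet{NN26a} & $B\le\gamma$, bounded loss & $\gamma L$\\
\citet{BBJM20} & $B\in L_2$ & $\|B\|_2\,\delta^{-1/2}$\\
\citet{YL23} & $B$ and the loss in $L_q$, $q\ge2$ & $q\|B\|_q\,\delta^{-1/q}\ln n$\\
\midrule
\textbf{Ours}, Theorem~\ref{thm:main} & any $B\in L_2$ & $\Gamma_\delta(B)$, optimal\\
 & $B\in L_q$, $q\ge2$ & $q\|B\|_q\,\delta^{-1/q}$\\
 & $\Pp(B>\gamma y)\le e^{-y^a}$, $a>0$ & $\gamma L^{1+1/a}$\\
 & $\Pp(B>\gamma y)\le y^{-r}$, $r>2$ & $\gamma\,\delta^{-1/r}$\\
 & $B\le M$, $\Pp(B>\gamma)\le\rho$ & $\gamma L+M\sqrt{\rho/\delta}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Related Work}
\paragraph{Uniform stability.} \citet{BKZ20} reduce the gap to a \emph{leave-one-out sum}, in which the $i$-th term is centered given all inputs except the $i$-th. We use the same reduction. They bound the moments of such sums under bounded differences, with a factor $\ln n$. \citet{NN26a} remove this factor by an argument that, like ours, passes through the discrete cube. \citet{NN26b} treat Hilbert-valued sums and deduce bounds for randomized algorithms with bounded losses. \citet{D26} shows that the term $\gamma\ln(1/\delta)$ is necessary for bounded losses. Our lower bound adapts the idea of that construction, a ramp triggered by a single extreme feature.

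\paragraph{Distribution-dependent stability.} Second-moment bounds go back to \citet{DW79}. \citet{BBJM20} show that the cross-validation error is close in $L_2$ to an i.i.d.\ average, which is essentially the case $q=2$ of our moment bound. \citet{KN02} allow stability to fail with a small probability, which their bounds multiply by a power of $n$. \citet{K14} and \citet{MP21} consider sub-Gaussian and sub-exponential differences. Results under polynomial moments are compared in \citet[Table~1]{EEP26}. Stability in $L_q$ was studied by \citet{CG16}, and \citet{YL23} extended the bound of \citet{BKZ20} to it. To our knowledge, neither a logarithm-free bound with the optimal growth in $q$ nor an optimal bound for a general tail was available.

\paragraph{Riesz transforms and obstacle problems.} By duality, our estimate concerns a second-order Riesz transform on the cube. Dimension-free $L_q$ bounds for Riesz transforms on the cube originate with \citet{LP98}. High-probability bounds require control as $q\to\infty$, that is, an estimate near $L_1$ for the dual operator. We obtain it from the divisible sandpile \citep{LP09}, a discrete obstacle problem. The idea of using an obstacle problem as a dimension-free substitute for the Calder\'on--Zygmund decomposition is not ours: \citet{OSS26} use it for the Euclidean Riesz transform.

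\section{Results}
Let $\X=(X_1,\dots,X_n)$ have independent coordinates, and let $\X'$ be an independent copy. We write $\X^{(i)}$ and $\X^{(i,j)}$ for $\X$ with the indicated coordinates taken from $\X'$, and $\E^{(i)}$ for integration over the $i$-th coordinate. All functions are measurable, and $C$ denotes a universal constant.

In the learning setting, the $X_i$ and an independent test point $Z$ have a common law $P$. An algorithm $A$ maps the sample to a hypothesis $\theta$, which incurs the real loss $\ell(\theta,z)$ at $z$. Set
\[
R(\theta)\coloneqq\E\,\ell(\theta,Z),\qquad \widehat R_n(\theta)\coloneqq\frac1n\sum_{i=1}^n\ell(\theta,X_i),\qquad \gen\coloneqq R(A(\X))-\widehat R_n(A(\X)).
\]
The \emph{sampling term} is the gap of one fixed function, the mean loss of the algorithm:
\[
\bar\ell(z)\coloneqq\E\,\ell(A(\X),z),\qquad \Lambda_n\coloneqq\E\,\bar\ell(Z)-\frac1n\sum_{i=1}^n\bar\ell(X_i).
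\]
We measure stability at the test point and at the replaced point:
\[
\Bo_i\coloneqq\ell(A(\X),Z)-\ell(A(\X^{(i)}),Z),\qquad
\Bi_i\coloneqq\ell(A(\X),X_i)-\ell(A(\X^{(i)}),X_i).
\]
For a random variable $Y$ and $t>0$, let $Y^*(t)\coloneqq\inf\{y\ge0:\Pp(|Y|>y)\le t\}$, and define
\[
\|Y\|_{(t)}\coloneqq\Big(\frac1t\int_0^tY^*(s)^2\,ds\Big)^{1/2},\qquad
\Gamma_\delta(Y)\coloneqq\int_\delta^\infty\|Y\|_{(t)}\,\frac{dt}t .
\]
For $t\le1$, $\|Y\|_{(t)}$ is the root mean square of $Y$ over its largest $t$-fraction of outcomes. In particular, $\Pp(|Y|>\|Y\|_{(t)})\le t$. By Lemma~\ref{lem:norm}, $\Gamma_\delta(Y)$ is within a factor two of
\[
2\|Y\|_{(\delta)}+\int_\delta^1Y^*(t)\,\frac{dt}t .
\]

\begin{assumption}\label{ass}
$\E|\ell(A(\X),Z)|<\infty$, and $B\ge0$ is a square-integrable random variable such that $\|\Bo_i\|_{(t)}\le\|B\|_{(t)}$ and $\|\Bi_i\|_{(t)}\le\|B\|_{(t)}$ for all $i\in[n]$ and $t>0$.
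\end{assumption}
The inequalities hold, for instance, when $B$ stochastically dominates every $|\Bo_i|$ and $|\Bi_i|$. No supremum over samples or test points is taken.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, $\|\gen-\Lambda_n\|_{(\delta)}\le900\,\Gamma_\delta(B)$ for every $\delta\in(0,1]$. In particular, with probability at least $1-\delta$,
\begin{equation}\label{eq:main}
|\gen-\Lambda_n|\le900\,\Gamma_\delta(B).
\end{equation}
Moreover, if $q\ge2$ and all $\Bo_i,\Bi_i$ have $L_q$ norm at most $\beta_q$, then $\|\gen-\Lambda_n\|_q\le1800\,q\beta_q$.
\end{theorem}
The sampling term has coefficient one, so any inequality for i.i.d.\ sums can be combined with \eqref{eq:main}. We have not optimized the numerical constants. Apart from them, the bound cannot be improved for any $B$.

\begin{proposition}\label{prop:lower}
Let $B\ge0$ be square-integrable, $0<\delta\le1/20$ and $n\ge20\ln(1/\delta)$. There are a law $P$, a deterministic permutation-invariant algorithm and a loss with values in $[0,\Gamma_\delta(B)]$ such that Assumption~\ref{ass} holds, $\Lambda_n=0$, and
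\[
\Pp\big(\gen\ge\Gamma_\delta(B)/300\big)\ge\delta .
\]
\end{proposition}

\begin{remark}
For $B=\gamma$ we have $\Gamma_\delta(B)=\gamma(2+\ln(1/\delta))$, so \eqref{eq:main} and Hoeffding's inequality give the generalization bound of \citet{NN26a} up to constants. The factor $\ln(1/\delta)$ is a feature of light tails. When $B$ has a polynomial tail of index $r>2$, the remainder $\gen-\Lambda_n$ obeys the same tail bound as a single change in loss. See Appendix~\ref{app:examples}.
\end{remark}

\subsection{Leave-one-out sums and proof of the main theorem}
Here the coordinates of $\X$ need not be identically distributed. For $i\ne j$, write
\[
\nabla_{ij}f\coloneqq f(\X)-f(\X^{(i)})-f(\X^{(j)})+f(\X^{(i,j)}).
\]
\begin{theorem}\label{thm:loo}
Let $f_1,\dots,f_n$ be integrable functions of $\X$, and set
\[
W\coloneqq\sum_{i=1}^n\big(f_i-\E^{(i)}f_i\big)-\sum_{i=1}^n\big(\E[f_i\mid X_i]-\E f_i\big),\qquad
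H\coloneqq\Big(\sum_{i\ne j}(\nabla_{ij}f_i)^2\Big)^{1/2}.
\]
Then, for all $\delta\in(0,1]$ and $q\ge2$,
\[
\|W\|_{(\delta)}\le440\,\Gamma_\delta(H),\qquad \|W\|_q\le880\,q\,\|H\|_q .
\]
\end{theorem}
The proof is in Appendix~\ref{app:loo}. Randomly exchanging $X_i$ and $X_i'$ reduces the problem to the cube, with Laplacian $\Lap$. There we test the sum against a nonnegative function, such as the indicator of a rare event. The obstacle problem flattens this function in stages, and each stage divides its height by four. What a stage removes has the form $\Lap w$, where $w$ is supported on a small set. Two summations by parts show that its contribution depends only on the size of $H$ on sets of that measure. Adding the stages gives $\Gamma_\delta(H)$. Their number depends on $\delta$ and not on $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(x_{-i},z)$ denote $x$ with its $i$-th coordinate replaced by $z$, and define
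\begin{equation}\label{eq:fi}
f_i(x)\coloneqq-\int\ell\big(A(x_{-i},z),x_i\big)\,dP(z).
\end{equation}
Then $\E[f_i\mid X_i]=-\bar\ell(X_i)$ and
\[
f_i-\E^{(i)}f_i=\E\big[R(A(\X^{(i)}))-\ell(A(\X^{(i)}),X_i)\,\big|\,\X\big].
\]
Therefore
\begin{equation}\label{eq:split}
\gen-\Lambda_n=\frac Wn+\frac1n\sum_{i=1}^n\E\big[\Bo_i-\Bi_i\,\big|\,\X\big].
\end{equation}
By Lemma~\ref{lem:norm}, the last term has $\|\cdot\|_{(\delta)}$ norm at most $2\|B\|_{(\delta)}\le\Gamma_\delta(B)$.

In \eqref{eq:fi}, the point $x_i$ is not used for training. Hence, for $j\ne i$, each of $f_i(\X)-f_i(\X^{(j)})$ and $f_i(\X^{(i)})-f_i(\X^{(i,j)})$ is a conditional expectation of a variable distributed as $-\Bo_j$. Lemma~\ref{lem:norm}(a) gives
\[
\|\nabla_{ij}f_i\|_{(t)}\le2\|B\|_{(t)},\qquad \|H\|_{(t)}\le2n\|B\|_{(t)}\qquad(t>0).
\]
By Theorem~\ref{thm:loo}, $\|W/n\|_{(\delta)}\le880\,\Gamma_\delta(B)$, which proves the first claim. The same argument gives $\|H\|_q\le2n\beta_q$, and then $\|\gen-\Lambda_n\|_q\le1760\,q\beta_q+2\beta_q$.
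\end{proof}

\subsection{Applications}
The proofs for this section are in Appendix~\ref{app:appl}.

\subsubsection{One-sided bounds for losses with infinite variance}
We first work under the moment condition of the uniform risk bound of \citet{EEP26}. Stability replaces the Rademacher complexity that appears there.
\begin{corollary}\label{cor:onesided}
Suppose that $\ell\ge0$ and $\sup_\theta\E\,\ell(\theta,Z)^p\le M_p$ for some $p\in(1,2]$. Under Assumption~\ref{ass}, with probability at least $1-\delta$,
\[
\gen\le M_p^{1/p}\Big(\frac p{p-1}\frac{\ln(2/\delta)}n\Big)^{(p-1)/p}+C\,\Gamma_\delta(B).
\]
If Assumption~\ref{ass} is replaced by $\|\Bo_i\|_p,\|\Bi_i\|_p\le\beta_p$ for all $i$, the bound holds with $M_p^{(2-p)/p}\beta_p^{p-1}\delta^{-(p-1)/p}$ in place of $\Gamma_\delta(B)$.
\end{corollary}

\subsubsection{Cross-validation}
For the leave-one-out estimate, only stability at a fresh test point is needed.
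\begin{corollary}\label{cor:cv}
Let $A$ act on samples of size $n-1$, and define $\bar\ell$ and $\Bo_i$ for that sample size. Suppose that the test loss is integrable and $\|\Bo_i\|_{(t)}\le\|B\|_{(t)}$ for all $i$ and $t$. Then, with probability at least $1-\delta$,
\[
\Big|\frac1n\sum_{i=1}^n\Big(R(A(\X_{-i}))-\ell(A(\X_{-i}),X_i)\Big)-\Lambda_n\Big|\le880\,\Gamma_\delta(B).
\]
\end{corollary}

\subsubsection{Empirical risk minimization with heavy-tailed gradients}
The variable $H$ in Theorem~\ref{thm:loo} adds up $n(n-1)$ squared differences, so it can be much better concentrated than any one of them. Our last application uses this fact.

Let $\theta$ range over a convex subset of a separable Hilbert space. Suppose that, for every $z$, the loss $\ell(\cdot,z)$ is $G(z)$-Lipschitz and $\ell(\cdot,z)+\Psi$ is $\alpha$-strongly convex, where $\Psi$ is a fixed regularizer. Assume that $R$ is finite and that $\widehat R_n+\Psi$ and $R+\Psi$ have minimizers $\widehat\theta$ and $\theta_*$. Set
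\[
\mathrm{Ex}\coloneqq(R+\Psi)(\widehat\theta)-(R+\Psi)(\theta_*),\qquad V\coloneqq\frac1n\sum_{i=1}^nG(X_i)^2 .
\]
\begin{corollary}\label{cor:erm}
If $G\in L_4(P)$, then $\|\mathrm{Ex}\|_{(\delta)}\le C\,\Gamma_\delta(V)/(\alpha n)$ for every $\delta\in(0,1]$. If $G\in L_r(P)$ with $r>4$, then with probability at least $1-\delta$,
\[
\frac\alpha2\|\widehat\theta-\theta_*\|^2\le\mathrm{Ex}\le\frac{C\|G\|_2^2\ln(e/\delta)}{\alpha n}+\frac{C_r\|G\|_r^2}{\alpha\,n^{2-2/r}\,\delta^{2/r}},
\]
where $C_r$ depends only on $r$.
\end{corollary}
\begin{remark}
For $\ell(\theta,z)=-\langle\theta,z\rangle$ and $\Psi=\|\cdot\|^2/2$, the minimizer is the sample mean, and the two terms are the squares of the Gaussian and polynomial terms in the Fuk--Nagaev inequality. For bounded $G$, \citet{KZ21} obtained the rate $\|G\|_\infty^2\ln n\ln(1/\delta)/(\alpha n)$.
\end{remark}

\section{Conclusion and Future Work}
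Under Assumption~\ref{ass}, the worst-case contribution of instability to the generalization gap is of order $\Gamma_\delta(B)$, for every square-integrable $B$. Uniform, almost-everywhere, mean-square and $L_q$ stability are all covered by this one statement. Two questions remain open. The first is to find constants small enough for numerical confidence intervals. The second is whether Theorem~\ref{thm:loo} has a Hanson--Wright form, in which the factor $q$ multiplies only the operator norm of the matrix $(\nabla_{ij}f_i)$ and $\sqrt q$ multiplies $H$.

\begin{thebibliography}{99}\small
\bibitem[Bayle et~al.(2020)]{BBJM20} P.~Bayle, A.~Bayle, L.~Janson and L.~Mackey. Cross-validation confidence intervals for test error. \emph{NeurIPS}, 2020.
\bibitem[Bousquet and Elisseeff(2002)]{BE02} O.~Bousquet and A.~Elisseeff. Stability and generalization. \emph{J. Mach. Learn. Res.}, 2:499--526, 2002.
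\bibitem[Bousquet et~al.(2020)]{BKZ20} O.~Bousquet, Y.~Klochkov and N.~Zhivotovskiy. Sharper bounds for uniformly stable algorithms. \emph{COLT}, 2020.
\bibitem[Celisse and Guedj(2016)]{CG16} A.~Celisse and B.~Guedj. Stability revisited: new generalisation bounds for the leave-one-out. arXiv preprint, 2016.
\bibitem[Devroye and Wagner(1979)]{DW79} L.~Devroye and T.~Wagner. Distribution-free inequalities for the deleted and holdout error estimates. \emph{IEEE Trans. Inform. Theory}, 25:202--207, 1979.
\bibitem[Dewasurendra(2026)]{D26} P.~Dewasurendra. The sharp tail of uniform stability. arXiv:2608.24098, 2026.
\bibitem[Eshima et~al.(2026)]{EEP26} H.~Eshima, A.~R. Esposito and A.~Paudice. A one-sided McDiarmid-type inequality for heavy tails via reverse KL tensorization. arXiv:2610.21103, 2026.
\bibitem[Feldman and Vondr\'ak(2019)]{FV19} V.~Feldman and J.~Vondr\'ak. High probability generalization bounds for uniformly stable algorithms with nearly optimal rate. \emph{COLT}, 2019.
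\bibitem[Gross(1975)]{G75} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.}, 97:1061--1083, 1975.
\bibitem[Klochkov and Zhivotovskiy(2021)]{KZ21} Y.~Klochkov and N.~Zhivotovskiy. Stability and deviation optimal risk bounds with convergence rate $O(1/n)$. \emph{NeurIPS}, 2021.
\bibitem[Kontorovich(2014)]{K14} A.~Kontorovich. Concentration in unbounded metric spaces and algorithmic stability. \emph{ICML}, 2014.
\bibitem[Kutin and Niyogi(2002)]{KN02} S.~Kutin and P.~Niyogi. Almost-everywhere algorithmic stability and generalization error. \emph{UAI}, 2002.
\bibitem[Levine and Peres(2009)]{LP09} L.~Levine and Y.~Peres. Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile. \emph{Potential Anal.}, 30:1--27, 2009.
\bibitem[Lust-Piquard(1998)]{LP98} F.~Lust-Piquard. Riesz transforms associated with the number operator on the Walsh system and the fermions. \emph{J. Funct. Anal.}, 155:263--285, 1998.
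\bibitem[Maurer and Pontil(2021)]{MP21} A.~Maurer and M.~Pontil. Concentration inequalities under sub-Gaussian and sub-exponential conditions. \emph{NeurIPS}, 2021.
\bibitem[Nagaev(1979)]{N79} S.~V. Nagaev. Large deviations of sums of independent random variables. \emph{Ann. Probab.}, 7:745--789, 1979.
\bibitem[Nguyen-Cung and Nguyen(2026a)]{NN26a} T.~Nguyen-Cung and B.~T. Nguyen. Logarithmic-free moment and generalization bounds for uniformly stable algorithms. arXiv:2608.09870, 2026.
\bibitem[Nguyen-Cung and Nguyen(2026b)]{NN26b} T.~Nguyen-Cung and B.~T. Nguyen. Algorithmic stability I: Concentration in Hilbert space. arXiv:2611.39677, 2026.
\bibitem[Ouyang et~al.(2026)]{OSS26} Y.~Ouyang, D.~Spector and C.~B. Stockdale. A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform. arXiv preprint, 2026.
\bibitem[Yuan and Li(2023)]{YL23} X.-T. Yuan and P.~Li. Exponential generalization bounds with near-optimal rates for $L_q$-stable algorithms. \emph{ICLR}, 2023.
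\end{thebibliography}

\appendix
\section{Deferred proofs}
\paragraph{Notation.} We write $\kappa_Y(t)\coloneqq t\|Y\|_{(t)}^2$. The standard formulas for an integrated quantile give, for $t>0$,
\begin{equation}\label{eq:kappa}
\kappa_Y(t)=\sup\big\{\E[Y^2\chi]:0\le\chi\le1,\ \E\chi\le t\big\}=\inf_{a\ge0}\big\{at+\E(Y^2-a)_+\big\}.
\end{equation}
The function $\kappa_Y$ is concave and nondecreasing, with $\kappa_Y(0)=0$.

The cube $\{-1,1\}^n$ carries the uniform measure. Let $\sigma^i$ be $\sigma$ with the $i$-th sign flipped, and set
\[
D_iw(\sigma)\coloneqq\frac{w(\sigma)-w(\sigma^i)}2,\qquad \Lap\coloneqq\sum_iD_i,\qquad \En(w)\coloneqq\E[w\Lap w]=\sum_i\|D_iw\|_2^2 .
\]
The $D_i$ are commuting orthogonal projections, so
\begin{equation}\label{eq:bochner}
\|\Lap w\|_2^2=\En(w)+\sum_{i\ne j}\|D_iD_jw\|_2^2 .
\end{equation}
We use the Poincar\'e inequality $\operatorname{Var}w\le\En(w)$ and the logarithmic Sobolev inequality $\E[w^2\ln(w^2/\E w^2)]\le2\En(w)$ \citep{G75}. By Jensen's inequality, the latter implies
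\begin{equation}\label{eq:fk}
\ln(1/t)\,\|w\|_2^2\le2\En(w)\qquad\text{whenever }\Pp(w\ne0)\le t .
\end{equation}

\subsection{Proofs for leave-one-out sums (Theorem~\ref{thm:loo})}\label{app:loo}
We begin on the cube. Let $h_1,\dots,h_n:\{-1,1\}^n\to\mathbb R$ satisfy
\begin{equation}\label{eq:odd}
D_ih_i=h_i,\qquad\E[\sigma_ih_i]=0,
\end{equation}
and put
\[
S\coloneqq\sum_ih_i,\qquad U\coloneqq\Big(\sum_ih_i^2\Big)^{1/2},\qquad K\coloneqq\Big(\sum_{i\ne j}(D_jh_i)^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem:U}
For $t\in(0,1]$, $\kappa_U(t)\le40\ln(e/t)\,\kappa_K(t)$.
\end{lemma}
\begin{proof}
The function $u_i=\sigma_ih_i$ has mean zero and does not depend on $\sigma_i$. Since $U$ is the Euclidean norm of $(u_i)_i$, the triangle and Poincar\'e inequalities give
\[
\sum_j(D_jU)^2\le K^2,\qquad\|U\|_2\le\|K\|_2 .
\]
If $t>1/4$, then $\|U\|_{(t)}\le2\|U\|_2\le2\|K\|_{(t)}$, and we are done. Otherwise choose $m\ge1$ with $4^{-m-1}<t\le4^{-m}$. Let $a_k=U^*(4^{-k})$ and $F_k=(U-a_k)_+$, so that $\Pp(U>a_k)\le4^{-k}\le\Pp(U\ge a_k)$.

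We have $|D_jF_k|\le|D_jU|$, and $D_jF_k(\sigma)=0$ unless $\sigma$ or $\sigma^j$ lies in $\{U>a_k\}$. As $|D_jU|$ takes the same value at these two points, $\En(F_k)\le2\E[K^2\one_{\{U>a_k\}}]\le2\kappa_K(4^{-k})$. By \eqref{eq:fk}, for $1\le k\le m$,
\[
\|F_k\|_2^2\le\frac{4\kappa_K(4^{-k})}{k\ln4}\le\frac{3\cdot4^{-k}}k\|K\|_{(t)}^2 .
\]
Chebyshev's inequality gives $a_1\le2\|U\|_2$ and $a_{k+1}-a_k\le2^{k+1}\|F_k\|_2$. Since $U\le a_m+F_m$,
\[
\|U\|_{(t)}\le a_m+t^{-1/2}\|F_m\|_2\le2\|K\|_2+\sum_{k=1}^m2^{k+1}\|F_k\|_2\le\big(2+\sqrt{48m}\big)\|K\|_{(t)} .
\]
Finally, $48m\le35\ln(1/t)$, so $(2+\sqrt{48m})^2\le39\ln(e/t)$ by Cauchy--Schwarz.
\end{proof}

\begin{lemma}[Localization]\label{lem:local}
If $\Pp(w\ne0)\le t$, then $|\E[S\,\Lap w]|\le18\sqrt{\kappa_K(t)}\,\|\Lap w\|_2$.
\end{lemma}
\begin{proof}
We may assume $0<t\le1$. Let $\Omega=\{w\ne0\}$. By \eqref{eq:odd},
\[
\E[S\,\Lap w]=\sum_{i\ne j}\E[D_jh_i\cdot D_iD_jw]+\sum_i\E[h_i\,D_iw].
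\]
The value $D_iD_jw(\sigma)$ is zero unless the square $\{\sigma,\sigma^i,\sigma^j,(\sigma^i)^j\}$ meets $\Omega$. The function $D_jh_i$ is odd in both $\sigma_i$ and $\sigma_j$, so its absolute value is constant on that square. Hence
\[
\E\big[(D_jh_i)^2\one_{\{D_iD_jw\ne0\}}\big]\le4\,\E\big[(D_jh_i)^2\one_\Omega\big].
\]
By Cauchy--Schwarz and \eqref{eq:bochner}, the first sum is at most $2\sqrt{\kappa_K(t)}\|\Lap w\|_2$ in absolute value.

The same argument with edges in place of squares bounds the second sum by $\sqrt{2\kappa_U(t)\En(w)}$. From $\En(w)\le\|w\|_2\|\Lap w\|_2$ and \eqref{eq:fk} we get $\ln(1/t)\En(w)\le2\|\Lap w\|_2^2$. Also $\En(w)\le\|\Lap w\|_2^2$ by \eqref{eq:bochner}. Thus $\ln(e/t)\En(w)\le3\|\Lap w\|_2^2$. This cancels the logarithm in Lemma~\ref{lem:U}, and the second sum is at most $\sqrt{240\,\kappa_K(t)}\|\Lap w\|_2$. Since $2+\sqrt{240}<18$, the lemma follows.
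\end{proof}

\begin{lemma}[Obstacle problem]\label{lem:obstacle}
Let $g\ge0$ on the cube and $\lambda>\E g$. There is a function $v$ such that $\mu\coloneqq g-\Lap v$ satisfies
\[
0\le\mu\le\lambda,\qquad\|\mu\|_2^2\le\lambda\,\E g,\qquad\Pp(v\ne0)\le\E g/\lambda .
\]
\end{lemma}
\begin{proof}
Consider $J(v)=\frac12\En(v)+\E[(\lambda-g)v]$ on the cone $v\ge0$. By the Poincar\'e inequality,
\[
J(v)\ge\tfrac12\operatorname{Var}v-\operatorname{Cov}(g,v)+(\lambda-\E g)\,\E v\ge-\tfrac12\operatorname{Var}g+(\lambda-\E g)\|v\|_1 .
\]
So $J$ has a minimizer $v$. The first-order conditions say that $\mu\le\lambda$ everywhere, with equality on $\{v>0\}$. Where $v=0$ we have $\Lap v\le0$, hence $\mu\ge g\ge0$. The remaining two claims follow from $\E\mu=\E g$.
\end{proof}

\begin{lemma}\label{lem:cube}
For every $g\ge0$ on the cube,
\[
|\E[Sg]|\le18\sqrt2\,\sqrt{\E[g^2+5g]}\ \sum_{k\ge0}2^{-k}\sqrt{\kappa_K(4^k\,\E g)} .
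\]
\end{lemma}
\begin{proof}
Assume $\varepsilon\coloneqq\E g>0$, and let $m\ge0$ be the least integer with $4^{-m}\le\varepsilon$. For $0\le k<m$, let $(v_k,\mu_k)$ be given by Lemma~\ref{lem:obstacle} with $\lambda=4^{-k}$. Set $v_{-1}=0$, $\mu_{-1}=g$ and $\mu_m=\varepsilon$, and let $v_m$ solve $\Lap v_m=g-\varepsilon$. With $w_k=v_k-v_{k-1}$,
\[
g-\varepsilon=\sum_{k=0}^m\Lap w_k,\qquad\Lap w_k=\mu_{k-1}-\mu_k,\qquad\Pp(w_k\ne0)\le2\cdot4^k\varepsilon .
\]
For $k=m$, the last inequality holds because $4^m\varepsilon\ge1$.

The $\mu_k$ are nonnegative, so $\|\Lap w_k\|_2^2\le\|\mu_{k-1}\|_2^2+\|\mu_k\|_2^2$ for $k<m$. Moreover $\|\Lap w_m\|_2^2=\operatorname{Var}\mu_{m-1}\le\|\mu_{m-1}\|_2^2$. In all cases, $\|\Lap w_k\|_2^2\le4^{-k}\,\E[g^2+5g]$. Now use $\E S=0$, apply Lemma~\ref{lem:local} to each $w_k$, and note that $\kappa_K(2t)\le2\kappa_K(t)$.
\end{proof}

We return to a general product space, and assume as we may that $H\in L_2$. For $s\in[0,1]$, define
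\[
f_i^s\coloneqq\prod_{j\ne i}\big(sI+(1-s)\E^{(j)}\big)f_i,\qquad W_s\coloneqq\sum_i\big(f_i^s-\E^{(i)}f_i^s\big),\qquad H_s\coloneqq\Big(\sum_{i\ne j}(\nabla_{ij}f_i^s)^2\Big)^{1/2}.
\]
Then $W=W_1-W_0$, $H_1=H$ and $(f_i^s)^{s'}=f_i^{ss'}$.

\begin{lemma}\label{lem:half}
$\|W_s-W_{s/2}\|_{(\delta)}\le62.5\,\Gamma_\delta(H_s)$.
\end{lemma}
\begin{proof}
Replacing $f_i$ by $f_i^s$, we may take $s=1$. Let $\Y^{+1},\Y^{-1}$ be independent copies of $\X$, and let $\sigma$ be an independent uniform point of the cube. Realize the two samples as $X_i=Y_i^{\sigma_i}$ and $X_i'=Y_i^{-\sigma_i}$. Let $\mathcal G$ be the $\sigma$-algebra generated by $\Y^{+1},\Y^{-1}$, and set
\[
\xi_i\coloneqq f_i(\X)-f_i(\X^{(i)}),\qquad h_i\coloneqq\xi_i-\E[\xi_i\mid\mathcal G,\sigma_i].
\]
Given $\mathcal G$, the $h_i$ are functions on the cube that satisfy \eqref{eq:odd}. For $j\ne i$ we have $D_jh_i=\frac12\nabla_{ij}f_i$, so $K=H/2$.

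Let $g\ge0$ be any random variable on this space with $\E g\le\delta$ and $\E g^2\le\delta$. Write $\kappa_K^{\mathcal G}$ for $\kappa_K$ computed under the conditional law. The infimum formula in \eqref{eq:kappa} shows that $\E\,\kappa_K^{\mathcal G}(T)\le\kappa_K(\E T)$ for every $\mathcal G$-measurable $T\ge0$. Apply Lemma~\ref{lem:cube} conditionally, take expectations, and use Cauchy--Schwarz in each term. By Lemma~\ref{lem:norm}(b),
\begin{equation}\label{eq:test}
|\E[Sg]|\le18\sqrt{12\delta}\sum_{k\ge0}2^{-k}\sqrt{\kappa_K(4^k\delta)}=18\sqrt{12}\,\delta\sum_{k\ge0}\|K\|_{(4^k\delta)}\le62.5\,\delta\,\Gamma_\delta(K).
\end{equation}
Here $S\in L_2$, by Lemma~\ref{lem:local} applied conditionally with $t=1$ and $\Lap w=S$.

Now let $0\le\chi\le1$ with $\E\chi\le\delta$ and $c\coloneqq\E[S^2\chi]>0$. Both functions $g_\pm=\sqrt{\delta/c}\,S_\pm\chi$ are admissible in \eqref{eq:test}, and $\E[S(g_+-g_-)]=\sqrt{\delta c}$. Taking the supremum over $\chi$ gives $\|S\|_{(\delta)}\le125\,\Gamma_\delta(K)=62.5\,\Gamma_\delta(H)$.

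It remains to condition on $\X$. The variable $\E[\xi_i\mid\mathcal G,\sigma_i]$ is the average, over $J\subseteq[n]\setminus\{i\}$, of $\xi_i$ with $X_j$ and $X_j'$ exchanged for all $j\in J$. Given $\X$, the term indexed by $J$ has mean $\prod_{j\in J}\E^{(j)}(f_i-\E^{(i)}f_i)$. Averaging over $J$ yields $\E[S\mid\X]=W_1-W_{1/2}$, and Lemma~\ref{lem:norm}(a) completes the proof.
\end{proof}

\begin{lemma}\label{lem:smooth}
$\|H_s\|_{(t)}\le6s\|H\|_{(t)}$ for all $s\in[0,1]$ and $t>0$.
\end{lemma}
\begin{proof}
Let $\Y,\Y',\X'$ be independent copies of the sample. Realize $\X$ by taking $X_k=Y_k$ with probability $s$ and $X_k=Y_k'$ otherwise, independently over $k$. The pair $(\X,\Y)$ is exchangeable. Thus, given $(\X,\X')$, each $Y_k$ independently equals $X_k$ with probability $s$ and is otherwise a fresh copy.

Let $F_{ij}(a,b)$ be the value of $f_i$ at $\Y$ with coordinates $i,j$ replaced by $a,b$. Define
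\begin{align*}
Q_{ij}(a,b)&\coloneqq F_{ij}(a,b)-F_{ij}(a,Y_j)-F_{ij}(Y_i,b)+F_{ij}(Y_i,Y_j),\\
N(x,y)&\coloneqq\Big(\sum_{i\ne j}Q_{ij}(x_i,y_j)^2\Big)^{1/2}.
\end{align*}
The operator $\nabla_{ij}$ annihilates functions that do not depend on the $j$-th coordinate. Hence
\[
\nabla_{ij}f_i^s=s\,\E\big[F_{ij}(X_i,X_j)-F_{ij}(X_i',X_j)-F_{ij}(X_i,X_j')+F_{ij}(X_i',X_j')\,\big|\,\X,\X'\big].
\]
This alternating sum is unchanged when $F_{ij}$ is replaced by $Q_{ij}$. Also $Q_{ij}(a,b)=0$ if $a=Y_i$ or $b=Y_j$, so replacing $\X$ by $\Y'$ in either argument of $N$ cannot decrease it. Therefore
\[
H_s\le s\,\E\big[N(\Y',\Y')+N(\X',\Y')+N(\Y',\X')+N(\X',\X')\,\big|\,\X,\X'\big].
\]
The first and last terms have the law of $H$. For the mixed terms we use a standard decoupling device. Let $J$ be an independent uniform subset of $[n]$, and let $\bm\zeta$ agree with $\Y'$ on $J$ and with $\X'$ elsewhere. Then $N(\bm\zeta,\bm\zeta)$ has the law of $H$. Keeping only the pairs with $i\in J$ and $j\notin J$ gives
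\[
N(\Y',\X')^2\le4\,\E\big[N(\bm\zeta,\bm\zeta)^2\,\big|\,\Y,\Y',\X'\big].
\]
By Lemma~\ref{lem:norm}(a) and symmetry, each mixed term has norm at most $2\|H\|_{(t)}$. Adding the four bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loo}]
Since $W_s$ is a polynomial in $s$, we have $W=\sum_{m\ge0}(W_{2^{-m}}-W_{2^{-m-1}})$ almost surely. Lemmas~\ref{lem:half} and~\ref{lem:smooth}, with Fatou's lemma in \eqref{eq:kappa}, give
\[
\|W\|_{(\delta)}\le62.5\Big(1+6\sum_{m\ge1}2^{-m}\Big)\Gamma_\delta(H)\le440\,\Gamma_\delta(H).
\]
The moment bound follows from Lemma~\ref{lem:norm}(c).
\end{proof}

\subsection{Proof of the lower bound (Proposition~\ref{prop:lower})}
\begin{proof}
\emph{Binomial estimates.} Let $\Sigma$ be a sum of $n$ independent uniform signs, $p_r=\Pp(\Sigma=r)$ and $\tau(r)=\Pp(|\Sigma|\ge r)$. When $p_r>0$, we have $p_{r+2}/p_r=(n-r)/(n+r+2)$. Consequently, for integers $r$,
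\begin{equation}\label{eq:binom}
\tau(r+2)\le\tfrac35\tau(r)\quad(r\ge n/4),\qquad\frac{\tau(r)}{\tau(r+1)}\le\frac{2n+2}{n-r}\le5\quad(1\le r\le n/2).
\end{equation}
Let $k_0=\lceil n/4\rceil$. Since $n\ge60$, Hoeffding's inequality gives $\tau(k_0)\le2e^{-n/32}\le1/2$. Set $m=\lfloor1/(2\tau(k_0))\rfloor$ and $\pi(r)=2m\tau(r)$, so that $1/2\le\pi(k_0)\le1$. Let $k\ge k_0$ be the largest integer with $\pi(k)\ge4\delta$. Since $(3/5)^2<1/e$, the first bound in \eqref{eq:binom} gives $k\le n/4+4\ln(1/\delta)+2\le n/2$. The second then gives $\pi(k)<20\delta$.

\emph{The ramp.} Let $b=\|B\|_{(20\delta)}$ on $(0,20\delta]$ and $b=B^*$ on $(20\delta,1]$. This function is nonincreasing, and $\int_0^tb^2\le\kappa_B(t)$ for all $t\le1$. For integers $r$, define
\[
\varphi_0(r)\coloneqq\frac12\sum_{k_0\le s\le\min(r,k)}b(\pi(s)).
\]
The term $s=k$ shows that $\|B\|_{(20\delta)}\le2\varphi_0(k)$. The points $\pi(s)$ cut $[\pi(k),1]$ into intervals whose endpoints have ratio at most $5$, so $\int_{20\delta}^1B^*(t)\,dt/t\le2\ln5\cdot\varphi_0(k)$. By Lemma~\ref{lem:norm}(b),
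\[
\Gamma_\delta(B)\le\sqrt{20}\,\Gamma_{20\delta}(B)\le\sqrt{20}\,(4+2\ln5)\,\varphi_0(k)\le33\,\varphi_0(k).
\]
Put $c=\Gamma_\delta(B)/33$ and $\varphi=\min(\varphi_0,c)$. Then $\varphi(r)=0$ for $r<k_0$ and $\varphi(r)=c$ for $r\ge k$.

\emph{The learning problem.} Let $P$ be uniform on $\{-1,1\}^m$, and set
\[
A(\X)\coloneqq\sum_{i=1}^nX_i\in\mathbb Z^m,\qquad\ell(\theta,z)\coloneqq\varphi\Big(\max_{a\in[m]}(-\theta_az_a)\Big).
\]
The coordinates of $A(\X)$ are independent copies of $\Sigma$. By sign symmetry, $\bar\ell$ is constant, so $\Lambda_n=0$.

Fix $i$, and let $M$ be the largest absolute value of a coordinate of $A(\X)$ or $A(\X^{(i)})$. For every $z$, the two arguments of $\varphi$ are at most $M$ and differ by at most $2$. The loss therefore changes by at most $D$, where $D=b(\pi(M))$ if $M\ge k_0$ and $D=0$ otherwise. A union bound gives $\Pp(M\ge r)\le\pi(r)$, so $D^*\le b$ almost everywhere on $(0,1)$. Thus Assumption~\ref{ass} holds.

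Consider the event that one coordinate $\theta_a$ of $\theta=A(\X)$ satisfies $|\theta_a|\ge k$, while all others have absolute value below $k_0$. Its probability is
\[
m\tau(k)(1-\tau(k_0))^{m-1}\ge\pi(k)/4\ge\delta .
\]
On this event, $\ell(\theta,z)=c\,\one_{\{\theta_az_a<0\}}$. Hence
\[
\gen=c\Big(\frac12-\frac{n-|\theta_a|}{2n}\Big)=\frac{c|\theta_a|}{2n}\ge\frac c8\ge\frac{\Gamma_\delta(B)}{300}.\qedhere
\]
\end{proof}

\subsection{Proofs for the applications}\label{app:appl}
\begin{proof}[Proof of Corollary~\ref{cor:onesided}]
We use the following case of \citet[Corollary~3.6]{EEP26}. If $Y_1,\dots,Y_n\ge0$ are i.i.d.\ with $\E Y_1^p\le M_p$, then with probability at least $1-\delta/2$,
\[
\E Y_1-\frac1n\sum_iY_i\le M_p^{1/p}\Big(\frac p{p-1}\frac{\ln(2/\delta)}n\Big)^{(p-1)/p}.
\]
By Jensen's inequality, this applies to $Y_i=\bar\ell(X_i)$. The first claim follows from \eqref{eq:main} at level $\delta/2$ and $\Gamma_{\delta/2}\le\sqrt2\,\Gamma_\delta$.

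For the second claim, replace $\ell$ by $\min(\ell,u)$. This lowers the risk by at most $M_pu^{1-p}$ and does not raise the empirical risk. The changes in the truncated loss have $L_2$ norm at most $u^{1-p/2}\beta_p^{p/2}$. By Theorem~\ref{thm:main} with $q=2$ and Chebyshev's inequality, the bound holds with last term $M_pu^{1-p}+Cu^{1-p/2}\beta_p^{p/2}\delta^{-1/2}$. Take $u=M_p^{2/p}\delta^{1/p}/\beta_p$. The case $\beta_p=0$ is covered by the first claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cv}]
Apply Theorem~\ref{thm:loo} to $f_i(x)=-\ell(A(x_{-i}),x_i)$. The quantity to be bounded is $|W|/n$, and $\|H\|_{(t)}\le2n\|B\|_{(t)}$ as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:erm}]
Subtracting $\ell(\theta_*,z)$ from the loss, we may assume that $\ell(\theta_*,\cdot)=0$. Write $G_i=G(X_i)$, $G_i'=G(X_i')$ and $\bar G=\E G_1$, and let $V'$ be the analogue of $V$ for $\X'$. Strong convexity and the optimality of $\widehat\theta$ give
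\begin{equation}\label{eq:ex}
\frac\alpha2\|\widehat\theta-\theta_*\|^2\le\mathrm{Ex}\le\gen\le\big(\bar G+\sqrt V\big)\|\widehat\theta-\theta_*\| .
\end{equation}
In particular, $\|\widehat\theta-\theta_*\|\in L_4$, and the variables below are integrable. Adding the strong convexity inequalities for the two empirical objectives yields the usual estimate
\[
\|\widehat\theta(\X)-\widehat\theta(\X^{(j)})\|\le\frac{G_j+G_j'}{\alpha n}.
\]
Hence the last term of \eqref{eq:split} has absolute value at most $\sum_i(G_i+\bar G)^2/(\alpha n^2)\le2(V+\E V)/(\alpha n)$. For the functions \eqref{eq:fi},
\[
|\nabla_{ij}f_i|\le\frac{(G_i+G_i')(G_j+G_j')}{\alpha n},\qquad\text{so}\qquad H\le\frac{2(V+V')}\alpha .
\]
Theorem~\ref{thm:loo} now gives $\|\gen-\Lambda_n\|_{(\delta)}\le C\,\Gamma_\delta(V)/(\alpha n)$.

Since $W$ and $\Lambda_n$ are centered, \eqref{eq:split} also gives $\E[\gen]\le4\E V/(\alpha n)$. By \eqref{eq:ex},
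\[
|\bar\ell(z)|\le G(z)\,\E\|\widehat\theta-\theta_*\|\le\frac{G(z)}\alpha\sqrt{\frac{8\E V}n}.
\]
Let $\eta$ be an independent standard Gaussian variable. Symmetrization, followed by the replacement of signs by Gaussians, shows that $\Lambda_n$ is dominated in convex order by $\sqrt{2\pi}\,\eta\,n^{-1}(\sum_i\bar\ell(X_i)^2)^{1/2}$. The functions $y\mapsto(y^2-a)_+$ are convex, so \eqref{eq:kappa} gives
\[
\|\Lambda_n\|_{(\delta)}\le\frac C{\alpha n}\big\|\eta\sqrt{V\,\E V}\big\|_{(\delta)}\le\frac C{\alpha n}\Big(\|\eta^2\|_{(\delta)}\E V+\|V\|_{(\delta)}\Big).
\]
We have $\|\eta^2\|_{(\delta)}\le C\ln(e/\delta)$ and $\Gamma_\delta(V)\ge(2+\ln(1/\delta))\E V$. Together with \eqref{eq:ex}, this proves the first claim.

For the second, let $p=r/2>2$. The Fuk--Nagaev inequality \citep{N79} states that independent centered variables $\xi_i$ satisfy
\[
\Pp\Big(\sum_i\xi_i>y\Big)\le C_p\,y^{-p}\sum_i\E|\xi_i|^p+\exp\Big(-c_p\,y^2\Big/\sum_i\E\xi_i^2\Big),\qquad y>0,
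\]
with positive constants depending only on $p$. Take $\xi_i=G_i^2-\E G_i^2$, $a=n\|G\|_2^2$ and $b=n^{1/p}\|G\|_r^2$. H\"older's inequality gives $n\E G_1^4\le a^\vartheta b^{2-\vartheta}$ with $\vartheta=(p-2)/(p-1)$. For $y\ge\max(a,b)$ this is at most $yb$, and so $\Pp(nV>a+y)\le C_r(b/y)^p$. It follows that $nV^*(t)\le2a+C_rb\,t^{-1/p}$. Integrating,
\[
\Gamma_\delta(V)\le4\|G\|_2^2\ln(e/\delta)+C_r\,n^{2/r-1}\delta^{-2/r}\|G\|_r^2 .\qedhere
\]
\end{proof}

\section{Detailed calculations for Table~\ref{tab}}\label{app:examples}
For $q\ge2$, H\"older's inequality gives $\|B\|_{(t)}\le t^{-1/q}\|B\|_q$ for all $t>0$. Hence $\Gamma_\delta(B)\le q\,\delta^{-1/q}\|B\|_q$.

The next two rows have $B^*(t)\le\gamma(\ln(1/t))^{1/a}$ and $B^*(t)\le\gamma t^{-1/r}$ on $(0,1)$. Their entries follow by inserting these bounds into Lemma~\ref{lem:norm}(b).

In the last row, $B\le\gamma+M\one_E$ for an event $E$ of probability at most $\rho$. Since $\|\one_E\|_{(t)}\le\sqrt{\rho/t}$,
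\[
\Gamma_\delta(B)\le\gamma\big(2+\ln(1/\delta)\big)+2M\sqrt{\rho/\delta}.
\]
Thus the probability that stability fails enters without any factor of $n$.

\section{Mathematical Results}
\begin{lemma}\label{lem:norm}
Let $t>0$ and $\delta\in(0,1]$.
\begin{enumerate}
\item[(a)] $\|\cdot\|_{(t)}$ is a norm on $L_2$, nonincreasing in $t$, and $\|(\sum_kY_k^2)^{1/2}\|_{(t)}^2\le\sum_k\|Y_k\|_{(t)}^2$. If $Y^2\le\E[T^2\mid\mathcal G]$, then $\|Y\|_{(t)}\le\|T\|_{(t)}$. In particular, conditional expectations do not increase this norm.
\item[(b)] We have $\sum_{k\ge0}\|Y\|_{(4^k\delta)}\le\Gamma_\delta(Y)\le\sqrt c\,\Gamma_{c\delta}(Y)$ for $c\ge1$. With $I(\delta)\coloneqq\int_\delta^1Y^*(t)\,dt/t$,
\[
\max\big\{2\|Y\|_{(\delta)},I(\delta)\big\}\le\Gamma_\delta(Y)\le2\|Y\|_{(\delta)}+I(\delta).
\]
\item[(c)] If $\|T\|_{(\delta)}\le\Gamma_\delta(Y)$ for all $\delta\in(0,1]$, then $\|T\|_q\le2q\|Y\|_q$ for all $q\ge2$.
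\end{enumerate}
\end{lemma}
\begin{proof}
(a) Monotonicity in $t$ holds because $Y^*$ is nonincreasing. The triangle inequality and the bound for sums follow from the supremum formula in \eqref{eq:kappa}. The conditional statement follows from the infimum formula and Jensen's inequality.

(b) Assume $Y\ne0$ and let $\psi=\sqrt{\kappa_Y}$, so that $\Gamma_\delta(Y)=\int_\delta^\infty\psi(t)t^{-3/2}dt$. Since $\psi$ is nondecreasing, the integral over $[s,4s]$ is at least $\|Y\|_{(s)}$, and the whole integral is at least $2\|Y\|_{(\delta)}$. The comparison with $\Gamma_{c\delta}$ follows from $\psi(t)\le\psi(ct)$. Next, $\psi(t)\ge\sqrt t\,Y^*(t)$. This gives $I(\delta)\le\Gamma_\delta(Y)$, and also $\psi'=(Y^*)^2/(2\psi)\le Y^*/(2\sqrt t)$ almost everywhere. Integrating by parts,
\[
\Gamma_\delta(Y)=2\|Y\|_{(\delta)}+2\int_\delta^1\psi'(t)\,t^{-1/2}dt\le2\|Y\|_{(\delta)}+I(\delta).
\]

(c) Since $I$ is nonincreasing, (b) gives $\int_0^\delta(T^*)^2\le\int_0^\delta\big(8(Y^*)^2+2I^2\big)$ for all $\delta\le1$. The Hardy--Littlewood--P\'olya majorization theorem and Minkowski's inequality in $L_{q/2}(0,1)$ yield $\|T\|_q^2\le8\|Y\|_q^2+2\|I\|_{L_q(0,1)}^2$. Hardy's inequality gives $\|I\|_{L_q(0,1)}\le q\|Y\|_q$, and $8+2q^2\le4q^2$.
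\end{proof}

\end{document}
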